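\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Tw}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tidb}{\tau_{\rm IDB}}

\title{The imaginary distance bound with eight supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The imaginary distance bound is a conjectured limit, set by wormholes, on the analytic continuation of moduli. We derive it for flat space theories with eight supercharges in three to six dimensions from two conditions on complex moduli: the gauge field action has positive real part, and the hypermultiplets define a holomorphic sphere in twistor space. In the examples we compare with, the second condition fails precisely where known instantons become actionless. We prove that these conditions cannot hold on a strip around any geodesic whose half-width exceeds the wormhole distance. The result covers the whole moduli space, with any number of fields and all quantum corrections to the two-derivative action. The optimal constant equals the wormhole value in three, four and six dimensions, and is smaller in five. For type IIA Calabi-Yau wormholes with arbitrarily many two-form axions, we also obtain the bound at each fixed starting point.
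\end{abstract}

\section{Introduction}

A Euclidean wormhole supported by imaginary scalars moves them by a distance that depends only on the spacetime dimension \cite{GS,AHOP}. In flat space, the distance from the throat to either end is
\be \label{IDB}
\tidb=\frac{\pi}{2}\sqrt{\frac{2(D-1)}{D-2}}=\frac{\pi}{2}\sqrt{2+\frac{2}{D-2}}\, .
\ee
Maldacena, Maloney and McPeak \cite{MMM} conjectured that no consistent theory can be continued further than this from its real moduli space. A parallel proposal was made in \cite{DILY}. The evidence in \cite{MMM} includes instantons that become actionless in type IIB and on $T^4$. It also includes a derivation of \eqref{IDB}, for the metric moduli of a torus, from the Kontsevich-Segal-Witten (KSW) criterion \cite{KS,Witten}. That paper asks for an extension of KSW to the other moduli, and it points to Calabi-Yau compactifications with hundreds of fields as a test.

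Later work has concentrated on axion sectors. The related weak gravity bound was checked in many of them in \cite{ERRT}, and the consequences for supersymmetric instantons were developed in \cite{LM,AM}. Boundaries of complex moduli space ruled by null geodesics were studied in \cite{EHRR}. Closest to this paper, Chandra \cite{Chandra} found fivebranes that become actionless on the type IIB Calabi-Yau wormhole of \cite{AHOP}, provided that the K\"ahler class stays on or near a fixed ray. He suggested that in general a wormhole must leave the ``crown'' of its scalar manifold, a complex domain that is classically attached to a symmetric space \cite{AG}.

In this paper we obtain the bound on the full moduli space of any ungauged supergravity with eight supercharges. We do not need isometries, a large volume limit or weak coupling. We impose two conditions on complex moduli, which play the role that KSW plays for the metric, and show that each of them leads to a Schwarz lemma. In units of $(\pi/2)^2$, the sectors contribute to the squared distance as follows:
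\be \label{table}
\begin{array}{c|c|c|c|c}
D & \text{hypermultiplets} & \text{vectors or tensors} & \text{total, } c_D^2 & \text{wormhole} \\ \hline
3 & 2 & 2 & 4 & 4\\
4 & 2 & 1 & 3 & 3\\
5 & 2 & 1/2 & 5/2 & 8/3\\
6 & 2 & 1/2 & 5/2 & 5/2
\end{array}
\ee
The values $c_D$ are optimal. No wormhole enters their derivation, so the agreement of the last two columns is an independent check of the conjecture. The main new ingredient is the first column of numbers, which holds for every quaternionic-K\"ahler manifold of negative curvature.

There are two caveats. First, the two conditions are our definition of when the complexified theory is acceptable. We motivate them and compare them with known instantons, but we do not derive them from a UV completion. Second, our general result concerns a strip around a geodesic. It shows that the continuation fails by \eqref{IDB} from some starting point on the geodesic, while the conjecture in \cite{MMM} asserts this for every starting point. The two statements coincide when a symmetry translates along the geodesic. At an arbitrary fixed point, we bound the radius of analyticity with an extra factor of $4/\pi$. For type IIA Calabi-Yau wormholes we treat a fixed point with no such loss.

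This paper is organized as follows. In section \ref{sec:allow} we introduce the two conditions and test them in an example. In section \ref{sec:bound} we state and prove the bound. In section \ref{sec:CY} we consider Calabi-Yau wormholes with many axions, and section \ref{sec:disc} is a discussion.

\section{Allowable complex moduli}
\label{sec:allow}

\subsection{Moduli spaces with eight supercharges}

We use the normalization of \cite{MMM},
\be \label{action}
I=\frac{1}{16\pi G_N}\int d^Dx\sqrt g\left[-R+\frac12 h_{ab}\nabla\varphi^a\nabla\varphi^b+\cdots\right],
\ee
and work on the smooth part of the moduli space, which need not be complete. Supersymmetry makes it a local product $\M_H\times\M_V$. The hypermultiplet factor is quaternionic-K\"ahler, with a curvature fixed by Newton's constant \cite{BW,FVP}. If its dimension is $4n$, then in the units of \eqref{action} its scalar curvature is
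\be \label{nu}
4n(n+2)\nu\,,\qquad \nu=-\tfrac12\, .
\ee
For $D=3$, after dualizing the vectors, $\M_V$ is a second manifold of this type \cite{dWTN}. For $D=4,5,6$ it is described in section \ref{sec:vector}. These statements hold for the exact two-derivative action.

Let $\gamma(\sigma)$ be a geodesic of unit speed. Its projections to the two factors are geodesics with constant speeds
\be \label{speeds}
p_H^2+p_V^2=1\, .
\ee
We continue in $\sigma=x+iy$. The point $\gamma(x+iy)$ is reached from the real point $\gamma(x)$ by moving an imaginary distance $y$. A wormhole with its throat at $\gamma(x)$ follows the vertical segment $|y|\le\tidb$.

\subsection{Gauge fields}

The KSW criterion demands that the action of a form field have positive real part on real configurations. We demand this of the gauge fields that the theory actually contains. Let $A$ be their symmetric kinetic matrix. In $D=5$ it multiplies the vector field strengths, and in $D=6$ the tensor field strengths. In $D=4$ it is $A=i\N$, where $\N_{IJ}$ is the usual complex coupling matrix of the self-dual field strengths. For a domain $\D$ in the $\sigma$ plane, symmetric about the real axis, we require:

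\begin{quote}
{\bf (G)} $A(\sigma)$ continues holomorphically to $\D$, and $\re A(\sigma)$ is positive definite.
\end{quote}

In $D=4$, the same condition at $\bar\sigma$ takes care of the anti-self-dual fields. When (G) fails, the theta series that sums over fluxes on a compact manifold stops converging. This is the abelian version of the ${\cal N}=4$ Yang-Mills example in \cite{MMM}. Like KSW, (G) is a statement about convergence on the real contour, and it can fail before any instanton is actionless.

\subsection{Hypermultiplets}

A quaternionic-K\"ahler manifold has a sphere of almost complex structures at each point. These spheres, the twistor lines, are the fibers of a complex manifold $\Tw\to\M_H$, the twistor space \cite{Salamon}. Instanton corrections are encoded in holomorphic functions on patches of $\Tw$, and their value at a point of $\M_H$ is obtained from contour integrals on its twistor line (see \cite{AMPP} for a review). Complexifying the point amounts to deforming this line to a more general holomorphic sphere. We require that the sphere stay inside the space on which the holomorphic data are defined:

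\begin{quote}
{\bf (T)} There is a holomorphic map $\D\times\PP^1\to\Tw$ which, for real $\sigma$, takes $\PP^1$ isomorphically to the twistor line over $\gamma(\sigma)$.
\end{quote}

This is the quaternionic analog of asking that the two independent complexified couplings of Yang-Mills theory each stay in their half-plane. Both (G) and (T) hold close to the real axis. We call the continuation to $\D$ {\it allowable} if both hold on $\D$. In $D=3$ we impose (T) on both factors.

\subsection{An example with known instantons}
\label{sec:example}

Take $\M_H=SO(4,n)/SO(4)\times SO(n)$ with $n\geq4$, the space of positive four-planes $V\subset\R^{4,n}$. Its twistor space consists of the totally null complex two-planes, of one orientation, on which the Hermitian form of $\C^{4,n}$ is positive. The line over $V$ consists of the self-dual null planes in $V\otimes\C$. A geodesic boosts an orthonormal basis of $V$ with rapidities $x_1,\dots,x_4$, and the metric obeying \eqref{nu} is $2\sum dx_i^2$.

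For imaginary rapidities $ix_j$, the Hermitian form on the boosted copy of $V\otimes\C$ is ${\rm diag}(\cos2x_j)$. Every null vector of $V\otimes \C$ lies in a self-dual null plane, and it has the form $\xi+i\eta$ with $\xi,\eta$ real, orthogonal and of equal length. So the sphere lies in $\Tw$ when
\be
\cos2x_i+\cos2x_j=2\cos(x_i+x_j)\cos(x_i-x_j)>0\qquad\text{for all } i\ne j\, .
\ee
Starting from the real slice, this holds as long as $|x_i|+|x_j|<\pi/2$. We have recovered the crown of \cite{AG}, in agreement with the general theorem of \cite{FH} on cycle spaces of flag domains.

The combinations $u_{1,2}=x_1\pm x_2$ and $u_{3,4}=x_3\pm x_4$ are the distances traveled in four orthogonal hyperbolic planes of radius one. In terms of them, (T) reads
\be \label{crown}
|u_a|<\frac\pi2\,,\qquad |u_1|+|u_2|+|u_3|+|u_4|<\pi\, .
\ee
We can compare this with three microscopic computations.
\begin{itemize}
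\item For a single axio-dilaton, \eqref{crown} fails at $\tau=\pi/2$. The elementary instanton has action proportional to $(1-\sin\tau)/\cos\tau$, which vanishes there.
\item The moduli space of $T^4$ is this same space with $n=4$. On the diagonal trajectory $u_a=\tau/2$, \eqref{crown} fails at $\tau=\pi/2$. This is where \cite{MMM} found actionless worldsheet instantons.
\item The two-axion Calabi-Yau wormhole has $u_1=p_s\tau$ and $u_2=u_3=u_4=p_v\tau/\sqrt3$, with $p_s^2+p_v^2=1$. The second inequality fails at $\tau=\pi/(p_s+\sqrt3\,p_v)$. This is where \cite{Chandra} found actionless fivebranes.
\end{itemize}
In each case, (T) gives the exact location of the breakdown without any input about the spectrum.

\section{A bound on imaginary distances}
\label{sec:bound}

Let $\D\neq\C$ be a simply connected domain containing the origin and invariant under $\sigma\to\bar\sigma$ and $\sigma\to-\sigma$. Let $w(\sigma)$ be its conformal map to the unit disc, with $w(0)=0$ and $w'(0)>0$. By uniqueness, $w$ is odd and is real on the real axis. We define
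\be
\kappa=2w'(0)\, .
\ee
This is the density of the Poincar\'e metric of $\D$ at the origin, and it decreases as $\D$ grows. Our result is the following.
\be \label{main}
\fbox{\begin{minipage}{0.8\linewidth}\it
In any ungauged supergravity with eight supercharges in $3\le D\le 6$, if the continuation of a unit speed geodesic to $\D$ is allowable, then $\kappa\ge 1/c_D$, with $c_D$ given in \eqref{table}.
\end{minipage}}
\ee
Before proving it, let us specialize to three domains.

For the strip $|y|<r$ we have $w=\tanh(\pi\sigma/4r)$ and $\kappa=\pi/2r$. Therefore
\be \label{strip}
\boxed{~~r\le\frac\pi2\,c_D\le\tidb~~}
\ee
Suppose that a continuous symmetry of the two-derivative action translates along $\gamma$, as happens for every geodesic in the example above. Then allowability does not depend on $x$, and \eqref{strip} bounds the imaginary distance from each point of $\gamma$.

The geodesic does not have to be complete. The rectangle $|x|<L$, $|y|<r$ contains the part of the strip with $|\tanh(\pi\sigma/4r)|<\tanh(\pi L/4r)$, which has $\kappa=(\pi/2r)\coth(\pi L/4r)$. So an allowable rectangle obeys
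\be \label{rect}
r\tanh\frac{\pi L}{4r}\le\frac\pi2\,c_D\, .
\ee
If $r$ violates \eqref{rect}, the continuation from some point of the segment must fail before the distance $r$, since otherwise the vertical continuations would glue to give the rectangle. The correction to \eqref{strip} is exponentially small in $L/r$, and is below ten percent at $L=2r$.

Finally, a disc of radius $R$ has $\kappa=2/R$. Thus at every point and in every direction
\be \label{disc}
R\le 2c_D\le\frac4\pi\,\tidb\, .
\ee

\subsection{Hypermultiplets}
\label{sec:hyper}

We will show that (T) implies
\be \label{hyperbound}
p_H^2\le2\kappa^2\, .
\ee
The idea is to construct a bounded subharmonic function on $\D$ that vanishes on the real axis, with a slope fixed by $p_H$.

We use the hyperk\"ahler cone $\Sw$ over $\M_H$ \cite{Swann}. It is a $\C^*$ bundle over $\Tw$, and its fiber over a point of $\M_H$ is $(\C^2\setminus0)/\pm1$. It carries a holomorphic Euler vector $E$, a positive K\"ahler potential $\chi$ of degree $(1,1)$, and a holomorphic symplectic form $\varpi$ of degree two. Let $h=\partial\bar\partial\chi$ be the Hermitian form, which has signature $(2,2n)$. Homogeneity gives $h(X,E)=X\chi$. We need the following standard properties.
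\begin{enumerate}
\item The holomorphic tangent space is the sum of the tangent space to the fiber and a horizontal space $H$. The two are orthogonal for both $h$ and $\varpi$.
\item The fiber directions are spanned by $E$ and a vector $F$, with $h(E,F)=0$ and $h(E,E)=h(F,F)=\varpi(E,F)=\chi$.
\item On $H$ the form $h=-\|\cdot\|^2$ is negative definite, and $|\varpi(X,Y)|\le\|X\|\,\|Y\|$.
\item On $H$ the metric is $\nu\chi/4$ times that of $\M_H$. With \eqref{nu}, a horizontal vector that projects to a vector of length $p$ has $\|X\|^2=\chi p^2/8$.
\end{enumerate}

In appendix \ref{app} we show that the map in (T) lifts, after a reparametrization of the spheres, to a holomorphic map $\Phi(\sigma,\pi)$ from $\D\times(\C^2\setminus0)$ to $\Sw$. This map is homogeneous of degree one in $\pi$ and obeys
\be \label{normal}
\Phi^*\varpi=d\pi^0\wedge d\pi^1\, .
\ee
Set $\pi=(1,\zeta)$ and write $\chi\circ\Phi=e^{\phi(\sigma,\zeta)}$. Let $X$ and $Y$ be the images of $\partial_\sigma$ and $\partial_\zeta$. Equation \eqref{normal} says that $\varpi(E,X)=0$, $\varpi(E,Y)=1$ and $\varpi(X,Y)=0$. The first two relations, together with $h(X,E)=\chi\phi_\sigma$ and $h(Y,E)=\chi\phi_\zeta$, fix the components along the fiber:
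\be
X=\phi_\sigma E+X_H\,,\qquad Y=\phi_\zeta E+\chi^{-1}F+Y_H\, .
\ee
Here subscripts on $\phi$ denote derivatives. We now compare the norms of these vectors with $h(X,X)=\partial_\sigma\partial_{\bar\sigma}e^\phi$ and $h(Y,Y)=\partial_\zeta\partial_{\bar\zeta}e^\phi$. Writing $\mu=e^{-2\phi}$, we find
\be \label{ab}
a\equiv-\phi_{\sigma\bar\sigma}=\frac{\|X_H\|^2}{\chi}\ge0\,,\qquad
b\equiv\mu-\phi_{\zeta\bar\zeta}=\frac{\|Y_H\|^2}{\chi}\ge0\, .
\ee
The remaining relation, $\varpi(X,Y)=0$, becomes $\phi_\sigma=-\varpi(X_H,Y_H)$. Property 3 then gives
\be \label{key}
\mu\,|\phi_\sigma|^2\le ab\, .
\ee

Next we integrate over the sphere. Let $\langle f\rangle=\frac1\pi\int_\C f\,d^2\zeta$, where $d^2\zeta$ is the Euclidean area element. By homogeneity, $\phi-\log(1+|\zeta|^2)$ is a smooth function on $\PP^1$. So all the integrals below converge, and $\langle\phi_{\zeta\bar\zeta}\rangle=1$. We define the smooth function
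\be
W(\sigma)=\langle\mu\rangle=1+\langle b\rangle\ge1\, .
\ee
Its derivatives are
\be \label{Wder}
W_\sigma=-2\langle\mu\phi_\sigma\rangle\,,\qquad
W_{\sigma\bar\sigma}=4\langle\mu|\phi_\sigma|^2\rangle+2\langle\mu a\rangle\, .
\ee
We can estimate $W_\sigma$ by Cauchy-Schwarz in two ways, using \eqref{key} in the second:
\be
|W_\sigma|^2\le4W\langle\mu|\phi_\sigma|^2\rangle\,,\qquad
|W_\sigma|^2\le4\big\langle\sqrt{\mu a}\,\sqrt b\big\rangle^2\le4(W-1)\langle\mu a\rangle\, .
\ee
Inserting both in \eqref{Wder}, we get
\be \label{Wineq}
W_{\sigma\bar\sigma}\ge\left[\frac1W+\frac1{2(W-1)}\right]|W_\sigma|^2
\ee
wherever $W>1$. The bracket is equal to $-\rho''/\rho'$ for the increasing function
\be \label{rho}
\rho(W)=\arctan\sqrt{W-1}\, .
\ee
Therefore \eqref{Wineq} says that $\rho$ is subharmonic in $\sigma$ wherever it is positive. Since it is continuous and non-negative, it is subharmonic on all of $\D$. The important point is that $\rho<\pi/2$.

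On the real axis the sphere is a fiber, so $Y_H=0$. Then $b=0$ and $W=1$, and \eqref{key} gives $\phi_\sigma=0$. By property 4, $a=p_H^2/8$, so $W_{\sigma\bar\sigma}=p_H^2/4$. As $W$ attains its minimum all along the axis, this means that $W=1+p_H^2y^2/2+O(y^3)$, or
\be \label{slope}
\rho(iy)=\frac{p_H}{\sqrt2}\,y+o(y)\qquad\text{as } y\to0^+\, .
\ee
Now map the upper half of $\D$ to the upper half of the unit disc. The harmonic function $\arg\frac{1+w}{1-w}$ vanishes on the diameter and equals $\pi/2$ on the arc. The maximum principle for bounded subharmonic functions gives
\be \label{majorant}
\rho\le\arg\frac{1+w}{1-w}\, .
\ee
At $\sigma=iy$ the right hand side is $\kappa y+O(y^3)$. Comparing with \eqref{slope} proves \eqref{hyperbound}.

As a check, take the example of section \ref{sec:example} with only $x_1$ non-zero. There $W=1/\cos^2x_1$, so that $\rho=|x_1|=p_H|y|/\sqrt2$, and \eqref{majorant} is saturated on the maximal strip.

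Up to constants, $W$ is the area of the sphere in the natural Hermitian metric on $\Tw$. The plurisubharmonicity of this area follows from the work of Deschamps, Le Du and Mourougane \cite{DLM}. That property gives no limit on the size of $\D$, because the area is unbounded. To our knowledge, the stronger inequality \eqref{Wineq} is new. The constant in \eqref{hyperbound} is also the one suggested by the curvature bound of Lempert and Sz\H{o}ke for Grauert tubes \cite{LS}, which has a different hypothesis.

\subsection{Vector and tensor multiplets}
\label{sec:vector}

Here we only need the classical Schwarz lemma. Let $A_0=\re A(0)$ and $\|\xi\|^2=\xi^\dagger A_0\xi$. Condition (G) implies
\be \label{schwarz}
\|A_0^{-1}A'(0)\,\xi\|\le\kappa\,\|\xi\|
\ee
for every complex vector $\xi$. To see this, subtract the constant $i\im A(0)$ and choose a real basis in which $A(0)=1$. Since $A$ is symmetric, its Hermitian part is $\re A>0$. So $(A-1)(A+1)^{-1}$ is a holomorphic contraction that vanishes at the origin. Its derivative there, $A'(0)/2$, has norm at most $w'(0)=\kappa/2$.

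\paragraph{Four dimensions}
The moduli space is special K\"ahler, and the metric in \eqref{action} is $4K_{i\bar\jmath}\,dz^id\bar z^{\bar\jmath}$. The covariantly holomorphic section $(L^I,M_I)$ obeys \cite{Andrianopoli}
\be \label{special}
\begin{gathered}
M=\N L\,,\qquad D_iM=\bar\N D_iL\,,\\
L^\dagger(-\im\N)L=\tfrac12\,,\qquad (D_jL)^\dagger(-\im\N)D_iL=\tfrac12K_{i\bar\jmath}\, .
\end{gathered}
\ee
We differentiate the first relation along the real geodesic, with $D_\sigma=z'^{\,i}D_i$, and use the second. This gives $\N'L=(\bar\N-\N)D_\sigma L$. Since $A=i\N$ and $A_0=-\im\N$, it can be written as
\be
A_0^{-1}A'L=-2D_\sigma L\, .
\ee
The last two relations in \eqref{special} give $\|L\|^2=1/2$ and $\|D_\sigma L\|^2=p_V^2/8$. Taking $\xi=L$ in \eqref{schwarz}, we obtain
\be \label{four}
p_V^2\le\kappa^2\, .
\ee

\paragraph{Five dimensions}
The moduli space is a hypersurface $P(t)=1$, with $P$ a homogeneous cubic \cite{GST}. Let $K=-\log P$, and denote its derivatives by indices. The gauge kinetic matrix is $A_{IJ}=K_{IJ}$, up to a constant, and the metric in \eqref{action} is $K_{IJ}dt^Idt^J$. The ambient cone with this metric is the product of a line and the hypersurface. So a geodesic of the hypersurface is also a geodesic of the cone,
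\be \label{geo5}
K_{IJ}\,t''^J=-\tfrac12K_{IJK}\,t'^Jt'^K\, .
\ee
Write $t'(0)=p_Ve$, where $e$ is a unit tangent vector. Then $P(t+\lambda e)=1-\lambda^2/2+c\lambda^3$ for some $c$. Expanding the logarithm shows that $K_{IJKL}e^Ie^Je^Ke^L=3$, whatever the value of $c$. Consider $f(\sigma)=e^TA(\sigma)e$, with $e$ held fixed. Using \eqref{geo5},
\be \label{fpp}
f''(0)=3p_V^2-\tfrac12\,\|A_0^{-1}A'(0)e\|^2\, .
\ee
We also know that $f(0)=1$ and $\re f>0$ on $\D$. By Carath\'eodory's lemma, the Taylor coefficients of $f$ in the variable $w$ are at most $2$ in absolute value. Since $w$ is odd, the coefficient of $w^2$ is $2f''(0)/\kappa^2$, so $f''(0)\le\kappa^2$. Together with \eqref{schwarz} and \eqref{fpp}, this gives $3p_V^2\le\kappa^2+\kappa^2/2$, or
\be \label{five}
p_V^2\le\tfrac12\kappa^2\, .
\ee

\paragraph{Six dimensions}
The tensor multiplet scalars form a unit timelike vector $j\in\R^{1,T}$, and $A_{\alpha\beta}=2j_\alpha j_\beta-\eta_{\alpha\beta}$ \cite{Romans}. The metric in \eqref{action} is twice that of the unit hyperboloid. A geodesic is a boost of rapidity $\theta=p_V\sigma/\sqrt2$, and in the plane of the boost $A$ has eigenvalues $e^{\pm2\theta}$. Then \eqref{schwarz} gives
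\be \label{six}
p_V^2\le\tfrac12\kappa^2\, .
\ee

\subsection{The full moduli space}

We now add \eqref{hyperbound} to \eqref{four}, \eqref{five} or \eqref{six}. In three dimensions we add two copies of \eqref{hyperbound}. By \eqref{speeds},
\be
1=p_H^2+p_V^2\le c_D^2\,\kappa^2\, ,
\ee
which proves \eqref{main}.

The constants cannot be lowered. For the hypermultiplets, the geodesic of section \ref{sec:example} with only $x_1\neq0$ obeys (T) for $p_H|y|<\sqrt2\,\pi/2$. In four dimensions, take $\M_V=SL(2)/U(1)\times SO(2,m)/SO(2)\times SO(m)$ and vary the dilaton of the first factor at zero axion. In the duality frame where this field is the overall gauge coupling, $A=e^{p_V\sigma}A_0$, and (G) holds for $p_V|y|<\pi/2$. In five dimensions, take $P=t^1t^2t^3$ and $t=(e^{\theta},e^{-\theta},1)$ with $\theta=p_V\sigma/\sqrt2$. Then $A={\rm diag}(e^{-2\theta},e^{2\theta},1)$, and (G) holds for $p_V|y|<\pi/(2\sqrt2)$. The same is true on any tensor branch in six dimensions. If we choose $p_H^2=2/c_D^2$, the two sectors fail at the same distance, $|y|=\pi c_D/2$. The four-dimensional example is realized, locally, by the moduli space of the Enriques Calabi-Yau compactification \cite{FHSV}.

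\section{Calabi-Yau wormholes with many axions}
\label{sec:CY}

The bound \eqref{main} applies to type II on any Calabi-Yau threefold, with the K\"ahler, complex structure, dilaton and Ramond-Ramond moduli all varying together. For the axion wormholes proposed as a test in \cite{MMM}, we can also dispense with the freedom to move the starting point.

Consider type IIA at large volume and weak coupling. Let $s^i$ be the K\"ahler moduli, $b^i$ the two-form axions, and $P(s)$ the cubic volume. Including the four-dimensional dilaton and its axion, the metric is
\be
g_{ij}(s)\left(ds^ids^j+db^idb^j\right)+\frac{dZ^2+dC^2}{Z^2}\,,\qquad g_{ij}=-\partial_i\partial_j\log P\, .
\ee
Inside the K\"ahler cone $g$ is positive, and $g(s,s)=3$. Wormholes in such metrics were studied in \cite{MRVV,LM,AM}. We start at any real point, with a velocity along any imaginary combination of $b^i$ and $C$. The real parts of the axions can be shifted to zero. We set $b=iT$, and let $u$ and $v$ be the imaginary distances traveled in the two factors, so that $\tau^2=u^2+v^2$. The NS5 instanton becomes actionless at $v=\pi/2$, which is also where (T) fails. It remains to bound $u$, for as long as the trajectory exists and $s$ stays in the K\"ahler cone.

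With dots denoting derivatives in $u$, the geodesic has the conserved quantities
\be \label{cons}
q_i=g_{ij}\dot T^j\,,\qquad g(\dot T,\dot T)-g(\dot s,\dot s)=1\,,\qquad g(s,\dot s)-g(T,\dot T)=0\, .
\ee
The last one comes from the symmetry that rescales $s$ and $T$ together, and it vanishes at the starting point. Define $\omega=q_iT^i=g(T,\dot T)=g(s,\dot s)$. By Cauchy-Schwarz,
\be \label{ric1}
\dot\omega=g(\dot T,\dot T)=1+g(\dot s,\dot s)\ge1+\frac{\omega^2}{3}\, .
\ee

Now we use (G). The kinetic term of the Ramond-Ramond one-form has the coefficient $-\im\N_{00}=P\,[1+g(b,b)]$, while $\re\N_{00}$ is odd in $b$. Averaging (G) over the self-dual and anti-self-dual fields removes the odd term and leaves $g(T,T)<1$. Applying Cauchy-Schwarz again,
\be \label{ric2}
\omega^2\le g(T,T)\,g(\dot T,\dot T)<\dot\omega\, .
\ee
Since $\omega$ starts at zero, \eqref{ric1} and \eqref{ric2} give
\be
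u<\int_0^\infty\frac{d\omega}{\max\left(1+\omega^2/3,\ \omega^2\right)}
=\sqrt3\,\arctan\frac1{\sqrt2}+\sqrt{\frac23}\equiv u_*\approx1.883\, .
\ee
We conclude that the trajectory leaves the geometric regime, or violates (G), or meets an actionless NS5 instanton, at a distance
\be \label{CYbound}
\tau\le\sqrt{u_*^2+\frac{\pi^2}{4}}\approx2.452\approx0.90\,\tidb\, .
\ee
This holds for any threefold, any number of axions and any charges $q_i$. The shape of the threefold may change arbitrarily along the way. In particular, sharing the displacement among hundreds of axions does not produce an allowable wormhole.

\section{Discussion}
\label{sec:disc}

With eight supercharges, we have seen that the wormhole distance is already encoded in the local geometry of the moduli space. The two terms under the square root in \eqref{IDB} have separate origins. The first comes from the hypermultiplets, whose curvature is fixed by gravity in the same way in every dimension. The second comes from the vector or tensor multiplets, which supply exactly $2/(D-2)$ in $D=3,4,6$ and slightly less in $D=5$. This extends the relation between KSW and the imaginary distance bound, found in \cite{MMM} for the metric on a torus, to moduli spaces with no symmetry and to moduli with no geometric origin. Condition (T) also gives a meaning to the crown proposal of \cite{Chandra} for hypermultiplet spaces that are not symmetric.

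Several questions remain open. We have checked that the boundary defined by (T) is a locus of actionless instantons only in symmetric sectors. A general proof would presumably start from the twistor description of D-instantons and fivebranes. Similarly, \eqref{CYbound} locates a failure of allowability, and does not identify an actionless brane when it is (G) that fails. The corresponding question about type IIB branes far from the K\"ahler ray, raised in \cite{Chandra}, is therefore not settled here. We also do not know whether the factor $4/\pi$ in \eqref{disc} can be removed in general. Finally, our argument relies on supersymmetry to tie the scalar metric to the gauge couplings and to the twistor space. It would be interesting to find a replacement for this input with four supercharges, or in AdS.

\appendix

\section{A normal form for a family of twistor lines}
\label{app}

Here we derive \eqref{normal}. The cone $\Sw$ is the complement of the zero section in a holomorphic line bundle over $\Tw$, which has degree $-2$ on each twistor line. Pull this bundle back to $\D\times\PP^1$ by the map in (T). Since $\D$ is biholomorphic to a disc, a holomorphic line bundle on $\D\times\PP^1$ is determined by its degree, so the pullback is ${\cal O}(-2)$. Removing the zero section of ${\cal O}(-2)$ gives $(\C^2\setminus0)/\pm1$. We thus obtain a holomorphic map $\Phi$ from $\D\times(\C^2\setminus0)$ to $\Sw$ that takes $\pi^A\partial_A$ to $E$.

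The holomorphic one-form $\Theta=\Phi^*(\iota_E\varpi)$ has degree two in $\pi$ and annihilates the Euler vector. By Hartogs' theorem its coefficients are polynomials in $\pi$. With $[\pi,\pi']=\pi^0\pi'^1-\pi^1\pi'^0$, it must have the form
\be
\Theta=k(\sigma)\,[\pi,d\pi]+Q_\sigma(\pi)\,d\sigma\, ,
\ee
where $Q_\sigma$ is quadratic.

The function $k$ has no zeros. Indeed, suppose that $k(\sigma_0)=0$. Then $\varpi(E,Y)=0$ on that sphere, so $Y$ has no component along $F$. The computation that led to \eqref{ab} now gives $\phi_{\zeta\bar\zeta}=-\|Y_H\|^2/\chi\le0$, which contradicts $\langle\phi_{\zeta\bar\zeta}\rangle=1$. As $\D$ is simply connected, we can rescale $\pi$ by $\sqrt k$ and set $k=1$.

Any quadratic form can be written as $Q_\sigma(\pi)=-[\pi,m(\sigma)\pi]$ with a unique traceless matrix $m$. Solve the linear equation $U'=mU$ with $U(0)=1$. The solution is holomorphic on $\D$ and takes values in $SL(2,\C)$. Substituting $\pi=U(\sigma)\tilde\pi$, we find
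\be
\Theta=[\tilde\pi,d\tilde\pi]+[\pi,m\pi]\,d\sigma+Q_\sigma(\pi)\,d\sigma=[\tilde\pi,d\tilde\pi]\, .
\ee
Because $\varpi$ is closed and has degree two, $\Phi^*\varpi=\frac12d\Theta=d\tilde\pi^0\wedge d\tilde\pi^1$. This is \eqref{normal}. The normal form is unique up to a constant $SL(2,\C)$ matrix. For this reason continuations along neighboring vertical segments fit together into a single family, as we used below \eqref{rect}.

\begin{thebibliography}{99}
\small
\bibitem{GS} S. B. Giddings and A. Strominger, {\it Axion induced topology change in quantum gravity and string theory}, Nucl. Phys. B306 (1988) 890.
\bibitem{AHOP} N. Arkani-Hamed, J. Orgera and J. Polchinski, {\it Euclidean wormholes in string theory}, arXiv:0705.2768.
\bibitem{MMM} J. Maldacena, A. Maloney and B. McPeak, {\it Wormholes and the imaginary distance bound}, arXiv:2605.05336.
\bibitem{DILY} G. Di Ubaldo, L. V. Iliesiu, H. W. Lin and C. Yan, {\it Positivity of the gravitational path integral implies the axionic weak gravity conjecture}, arXiv:2605.05305.
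\bibitem{KS} M. Kontsevich and G. Segal, {\it Wick rotation and the positivity of energy in quantum field theory}, arXiv:2105.10161.
\bibitem{Witten} E. Witten, {\it A note on complex spacetime metrics}, arXiv:2111.06514.
\bibitem{ERRT} M. Etheredge, M. Reece, T. Rudelius and C. Tudball, {\it Sharpening the supersymmetric axion weak gravity conjecture}, arXiv:2605.22912.
\bibitem{LM} D. Licciardello and L. Martucci, {\it Non-invertible symmetries in the axiverse, and the imaginary wormholes}, arXiv:2606.26004.
\bibitem{AM} F. Apruzzi and L. Martucci, {\it Wormholes as detectors in the ${\cal N}=2$ axiverse}, arXiv:2612.06443.
\bibitem{EHRR} M. Etheredge, B. Heidenreich, M. Reece and T. Rudelius, {\it Extremality horizons and the boundaries of complex moduli space}, arXiv:2612.29379.
\bibitem{Chandra} A. R. Chandra, {\it Actionless branes on axion wormholes}, arXiv:2611.25026.
\bibitem{AG} D. N. Akhiezer and S. G. Gindikin, {\it On Stein extensions of real symmetric spaces}, Math. Ann. 286 (1990) 1.
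\bibitem{BW} J. Bagger and E. Witten, {\it Matter couplings in ${\cal N}=2$ supergravity}, Nucl. Phys. B222 (1983) 1.
\bibitem{FVP} D. Z. Freedman and A. Van Proeyen, {\it Supergravity}, Cambridge University Press (2012).
\bibitem{dWTN} B. de Wit, A. K. Tollst\'en and H. Nicolai, {\it Locally supersymmetric $D=3$ non-linear sigma models}, hep-th/9208074.
\bibitem{Salamon} S. Salamon, {\it Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982) 143.
\bibitem{AMPP} S. Alexandrov, J. Manschot, D. Persson and B. Pioline, {\it Quantum hypermultiplet moduli spaces in ${\cal N}=2$ string vacua: a review}, arXiv:1304.0766.
\bibitem{FH} G. Fels and A. Huckleberry, {\it Characterization of cycle domains via Kobayashi hyperbolicity}, math/0204341.
\bibitem{Swann} A. Swann, {\it HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. 289 (1991) 421.
\bibitem{DLM} G. Deschamps, N. Le Du and C. Mourougane, {\it Hessian of the natural Hermitian form on twistor spaces}, arXiv:1202.0183.
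\bibitem{LS} L. Lempert and R. Sz\H{o}ke, {\it Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991) 689.
\bibitem{Andrianopoli} L. Andrianopoli et al., {\it ${\cal N}=2$ supergravity and ${\cal N}=2$ super Yang-Mills theory on general scalar manifolds}, hep-th/9605032.
\bibitem{GST} M. G\"unaydin, G. Sierra and P. K. Townsend, {\it The geometry of ${\cal N}=2$ Maxwell-Einstein supergravity and Jordan algebras}, Nucl. Phys. B242 (1984) 244.
\bibitem{Romans} L. J. Romans, {\it Self-duality for interacting fields: covariant field equations for six-dimensional chiral supergravities}, Nucl. Phys. B276 (1986) 71.
\bibitem{FHSV} S. Ferrara, J. A. Harvey, A. Strominger and C. Vafa, {\it Second-quantized mirror symmetry}, hep-th/9505162.
\bibitem{MRVV} L. Martucci, N. Risso, A. Valenti and L. Vecchi, {\it Wormholes in the axiverse, and the species scale}, arXiv:2404.14489.
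\end{thebibliography}

\end{document}
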